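\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\E{{\mathbb{E}}}
\def\Z{{\mathbb{Z}}}
\def\G{{\mathcal{G}}}

\begin{document}
\sloppy
\title{Higher Order Asymptotics for Real-Time Random Number Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the conversion of an i.i.d.\ source $P$ into an i.i.d.\ target $Q$ by a device which reads and writes on a fixed clock.
We determine the memory it needs, up to a logarithmic factor, for every confidence coefficient and every pair of finite distributions outside an explicit degenerate class.
Let $m$ be the first order at which the information cumulants of $P$ and $Q$, divided by the entropies, differ.
Then $n$ symbols at the optimal first order rate need about $n^{1/(2+(m-2)2^m)}$ bits.
This is $n^{1/2}$ for a generic pair, and $n^{1/10},n^{1/34},n^{1/98},\dots$ as successive cumulants are matched.
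We also obtain the trade-off between memory and rate loss.
The same exponents give the optimal accuracy with which one random walk can follow another without seeing its future.
\end{abstract}

\section{Introduction}

Random number generation asks how to imitate a target distribution by a deterministic function of a given source.
For an i.i.d.\ source $P$ and an i.i.d.\ target $Q$, the best number of outputs per input is $H(P)/H(Q)$ \cite{Han}.
Kumagai and Hayashi \cite{KH1,KH2} derived the correction of order $\sqrt n$ for arbitrary non-uniform $P$ and $Q$.
Their formula singles out the pairs with the same ratio of information variance to entropy, for which the correction can vanish.
This effect is now called resonance \cite{KCT}, and it also occurs for quantum states and for channels \cite{LCRTK,OB}.

These results concern block codes, which see the whole input before they write.
The same is true of the conversion through a restricted storage in \cite{KH3}.
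A generator in operation has a small memory and must deliver each symbol on time.
If it may read a random number of inputs per output \cite{Eli,KY,HH}, a small memory already gives a small entropy loss \cite{KS,DS}.
On a fixed clock, however, the memory must also absorb the fluctuations of the information which enters and leaves.
It is natural to ask how much memory this takes, and whether resonance reduces it.

In this paper, we answer both questions by matching direct and converse bounds.
Suppose that the normalized information cumulants first differ at order $m$, and put
\begin{equation}\label{alpha}
\alpha:=1+(m-2)2^{m-1}.
\end{equation}
With $S$ bits of memory, the smallest rate loss over a long run is about $S^{-\alpha}$, and the longest run without rate loss is about $S^{2\alpha}$.
Thus a generic pair can be converted for about $S^2$ steps, and a resonant pair for at least about $S^{10}$ steps.
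Every further matched cumulant more than doubles the exponent.

The method also applies to strong approximation of random walks.
The coupling of Koml\'os, Major and Tusn\'ady \cite{KMT} has error $O(\log n)$, but it uses the future of the walk.
The Skorokhod embedding \cite{Str} and the block method \cite{CR} can be run without the future after inserting a delay.
The former has error about $n^{1/4}$, which is exact for that scheme \cite{Kie}.
We show that the optimal error over all causal couplings is $n^{1/(2\alpha)}$, up to a logarithmic factor.
We are not aware of an earlier determination of this rate, or of the memory exponent for $m\ge3$.

Our main tool is the conditional distribution of the stored information given the past outputs.
A bounded memory keeps its moments bounded.
A drift of the $j$-th moment can be cancelled by letting the $(j-1)$-th moment fluctuate in correlation with the output.
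That moment then needs a restoring drift, which is quadratic in the size of the fluctuation.
Repeating this step from order $m$ downward produces the factor $2^{m-1}$.

Some ingredients are standard.
Matching atoms of equal probability goes back to Meshalkin \cite{Mes}.
Harvey and Peres \cite{HP} used such matchings, and information balances, to relate the information variance to the coding length of stationary codes, which is a different resource.
The stopping rule in our converse uses the Hellinger process \cite{JS}.

The rest of the paper proceeds as follows.
Section II defines real-time converters.
Section III recalls the second order theory of block codes and introduces the order $m$.
Section IV states and proves the memory bounds.
Section V treats causal couplings, and Section VI concludes.

\section{Formulation}

Let $P$ and $Q$ have full support on finite sets $\mathcal X$ and $\mathcal Y$, each with at least two elements.
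We write $\log$ for the binary logarithm and $\ln$ for the natural one.
Accuracy is measured by the fidelity
\[
F(\mu,\mu'):=\sum_y\sqrt{\mu(y)\mu'(y)}.
\]
For a rate loss $\rho\ge0$, the number of inputs per output is
\[
u:=H(Q)/H(P)+\rho .
\]
Step $t$ reads $k_t:=\lceil ut\rceil-\lceil u(t-1)\rceil$ inputs and writes one output.
With $\tau_t:=\lceil ut\rceil-ut\in[0,1)$, we have
\begin{equation}\label{kt}
k_t=u+\tau_t-\tau_{t-1}.
\end{equation}

A \emph{real-time converter} consists of a finite state set $\mathcal M$, a start-up map $W_0:\mathcal X^d\to\mathcal M$, and maps
\[
W_t:\mathcal M\times\mathcal X^{k_t}\to\mathcal M\times\mathcal Y\qquad(1\le t\le n).
\]
The inputs are i.i.d.\ with distribution $P$, and there is no other randomness.
The maps and the start-up length $d$ are arbitrary.
Let $\mu$ be the distribution of the output $Y^n$.
For a confidence coefficient $0<\nu<1$, the quantity of interest is
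\[
S_n(P,Q,\rho|\nu):=\min\{\log|\mathcal M|:\ F(\mu,Q^n)\ge\nu\}.
\]

Throughout, $n$ is large and
\[
\Lambda:=\lceil\ln^2n\rceil,\qquad \epsilon:=\rho+n^{-1/2}.
\]
Constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on the given distributions and on $\nu$.
A quantity is \emph{negligible} if it is $O(e^{-c\Lambda})$.
It then stays negligible after multiplication by any power of $n$.

\section{Second Order Asymptotics and Resonance}

Put $\phi_P(\theta):=\sum_xP(x)e^{-\theta\log P(x)}$, and let $\kappa_j(P)$ be the $j$-th cumulant of the information $-\log P(X)$.
Then $\kappa_1(P)=H(P)$, and $\kappa_2(P)$ is the information variance.
The following consequence of \cite{KH1,KH2} is recalled for comparison only.

\begin{thm}[\cite{KH1,KH2}]
Let $P$ and $Q$ be non-uniform.
The maximal fidelity of a deterministic conversion from $P^n$ to $Q^{\lfloor nH(P)/H(Q)\rfloor}$ tends to $1$ if and only if $\kappa_2(P)/H(P)=\kappa_2(Q)/H(Q)$.
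\end{thm}

We refine this condition by the \emph{resonance order}
\[
m:=\min\left\{j:\ \frac{\kappa_j(P)}{H(P)}\ne\frac{\kappa_j(Q)}{H(Q)}\right\}\ge2 .
\]
Resonance means $m\ge3$.
For finite $m$, there is $\kappa\neq0$ such that
\begin{equation}\label{contact}
\phi_P(\theta)^{H(Q)/H(P)}-\phi_Q(\theta)=\kappa\theta^m+O(\theta^{m+1}).
\end{equation}

The case $m=\infty$ is degenerate.
If $P$ is uniform, it forces $Q$ to be uniform.
Otherwise the exponential sum $\phi_P$ has a complex zero.
Comparing the residues of $\phi_P'/\phi_P$ and $\phi_Q'/\phi_Q$ there shows that $H(Q)/H(P)$ is a rational number $k/l$.
Hence $\phi_P^k=\phi_Q^l$, and $P^k$ is a rearrangement of $Q^l$.
From now on we assume $m<\infty$.

\section{Higher Order Asymptotics of the Memory}

The following is our main result.

\begin{thm}\label{main}
Let $\alpha$ be given by (\ref{alpha}), and let $0<\nu<1$.
For all large $n$ and all $0\le\rho\le(\ln n)^{-6}$,
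\[
c\,\epsilon^{-1/\alpha}\le S_n(P,Q,\rho|\nu)\le C\,\epsilon^{-1/\alpha}\ln^5n .
\]
The upper bound is attained with a start-up length of the same order.
In particular, if the total loss $n\rho$ is $O(\sqrt n)$, then
\[
\lim_{n\to\infty}\frac{\log S_n(P,Q,\rho|\nu)}{\log n}=\frac1{2+(m-2)2^m}.
\]
\end{thm}

For example, let $P$ have one atom of mass $1/4$ and twelve of mass $1/16$.
Let $Q$ have six atoms of mass $1/8$ and eight of mass $1/32$.
Both have entropy $7/2$ and information variance $3/4$, while the third cumulants are $-3/4$ and $3/4$.
Converting $n$ symbols one for one therefore needs $n^{1/10+o(1)}$ bits of memory.

We prove the direct part first.
In both cases below, the initial state is prepared as follows.
A distribution on $2^B$ points can be produced from $P^d$, by greedy assignment, with $\ell^1$ error at most $2^{B+1}(\max_xP(x))^d$.
This is negligible for some $d=O(B+\Lambda)$, and storing $d$ inputs takes $O(B+\Lambda)$ bits.

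\subsection{Direct Part without Resonance}

For $m=2$ we have $\alpha=1$, and a queue of fair bits suffices.
Its capacity is $B=\lceil\epsilon^{-1}\ln^5n\rceil$, and it is initially full.
Time is divided into rounds of $L=\lceil\Lambda/\epsilon\rceil$ outputs.
At the beginning of a round, the converter draws a block with distribution $Q^L$ from the queue by the Knuth--Yao tree \cite{KY}.
During the round it emits this block and stores the inputs.
At the end it extracts fair bits from them by the method of Elias \cite{Eli} and appends those which fit.
The memory is $O(B)$.

If an empty queue were supplied with fresh fair bits, the output would be exactly i.i.d.
It is therefore enough to show that the queue is unlikely to become empty.
With probability $1-o(1)$, every extraction gives at least the information of its input block minus $C\ln n$ bits, and every draw uses at most the information of its output block plus $C\ln n$ bits.
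By Hoeffding's inequality, with probability $1-o(1)$ any $k$ consecutive rounds then have a net supply of at least
\[
kL\rho H(P)-Ck\ln n-C\sqrt{kL}\,\ln n .
\]
If $\rho\ge n^{-1/2}$, the second term is at most half of the first, and the expression is at least $-C\rho^{-1}\ln^2n$.
Otherwise $k\lesssim\sqrt n$ and $kL\lesssim n$, so it is at least $-C\sqrt n\ln n$.
A single draw uses $O(L)$ bits.
Counting from the last time the queue was full, we see that it never becomes empty.

\subsection{Direct Part with Resonance}

Let $m\ge3$ and $n^{-1}\le r\lesssim(\ln n)^{-6}$.
We put
\begin{equation}\label{scale}
s:=\Lambda r^{-1/\alpha},\qquad b:=\Lambda^{3/2}s,\qquad z:=s\theta .
\end{equation}
A subscript $j$ on a power series denotes the coefficient of $z^j$.
We write $\equiv$ for equality of all coefficients up to $z^\Lambda$.
A polynomial $w=1+\sum_{j=1}^\Lambda w_jz^j$ is \emph{admissible} if $|w_j|\le1$ for all $j$.
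A variable $V$ is sub-Gaussian if $\E|V|^i\le C^i\sqrt{i!}$ for all $i\geq1$.

The first lemma constructs the feedback rule for the moments.

\begin{lem}\label{control}
Let $V$ be sub-Gaussian with variance at least $c$, and put $\Phi(\theta)=\E e^{\theta V}$.
For $|p|\le r$, let $\Psi_p$ be a power series with
\begin{equation}\label{hyp}
\Psi_p(\theta)/\Phi(\theta)=1+p\theta+\sum_{j\ge2}a^{(j)}\theta^j,
\end{equation}
where $|a^{(j)}|\le rC^j$ for $j<m$ and $|a^{(j)}|\le C^j$ for $j\ge m$.
Then to each admissible $w$ and each real $v$ one can assign a polynomial $w^v$ with the following properties.

(i) It has degree at most $\Lambda$, constant term $1$ and coefficients $O(1+|v|)$, and
\begin{equation}\label{balance}
\E\big[e^{\theta V}w^V\big]\equiv\Psi_p\,w,\qquad p=-rw_1 .
\end{equation}

(ii) Let $V_1,V_2,\dots$ be independent copies of $V$, and let $w(0)=1$.
Let $w(t)$ be $w(t-1)^{V_t}$, with each nonconstant coefficient rounded by at most $n^{-3}$.
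Then $w(1),\dots,w(n)$ are all admissible, except with negligible probability.
\end{lem}

\begin{IEEEproof}
Since $\alpha\ge5$, we have $\Lambda rs=\Lambda^2r^{1-1/\alpha}\le1$.
Hence the numbers
\[
\lambda_j:=\frac{(\Lambda rs)^{2^{1-j}}}{\Lambda s^2}
\]
are nondecreasing in $j$ and at most $1$.
They satisfy
\begin{equation}\label{lambda}
\lambda_1=\frac rs,\qquad s^2\lambda_{j+1}^2=\frac{\lambda_j}{\Lambda},\qquad\lambda_m\ge s^{-m}.
\end{equation}
The last inequality is equivalent to $\Lambda rs^\alpha\ge\Lambda^{2^{m-1}}$.
It holds because $rs^\alpha=\Lambda^\alpha$ and $\alpha\ge2^{m-1}$.

Put $\xi(v)=(v-\E V)/\mathrm{Var}\,V$.
Then
\[
\E[\xi(V)e^{\theta V}]=\theta\,\Gamma(\theta)\Phi(\theta),
\]
where $\Gamma$ is analytic near $0$ and $\Gamma(0)=1$.
Define
\[
A:=\Psi_p/\Phi-1,\qquad D:=-\sum_{j=1}^\Lambda\lambda_jw_jz^j .
\]
The choice $p=-rw_1$ makes $Aw-D$ divisible by $z^2$.
Let $\sigma$ be the series $(Aw-D)/(\theta\Gamma)$, truncated after degree $\Lambda-1$.
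It has no constant term.
We set
\[
w^v:=w+D+\xi(v)\sigma .
\]
Then $\E[e^{\theta V}w^V]=\Phi\,(w+D+\theta\Gamma\sigma)\equiv\Phi\,(1+A)w$, which is (\ref{balance}).

By (\ref{hyp}) and admissibility, $|(Aw)_j|\lesssim r/s$ for $j<m$, and $|(Aw)_j|\lesssim r/s+s^{-m}$ for $j\ge m$.
By (\ref{lambda}), both bounds are $O(\lambda_j)$.
The $j$-th coefficient of $1/\Gamma$ is at most $(C/s)^j$.
Therefore
\begin{equation}\label{sigma}
|\sigma_j|\lesssim s\lambda_{j+1}=\sqrt{\lambda_j/\Lambda},
\end{equation}
uniformly in $j$.
This completes the proof of (i).

For (ii), replace $\sigma$ by $0$ after the first inadmissible time.
Up to a rounding error of at most $n^{-2}$,
\[
w_j(t)=\sum_{i=1}^t(1-\lambda_j)^{t-i}\,\xi(V_i)\,\sigma_j(i-1).
\]
The coefficients $\sigma_j(i-1)$ are predictable and satisfy (\ref{sigma}).
This is a sum of sub-Gaussian martingale differences with total variance parameter $O(1/\Lambda)$.
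Hence it exceeds $1/2$ in absolute value with probability at most $2e^{-c\Lambda}$.
A union bound over $j$ and $t$ proves (ii).
\end{IEEEproof}

The second lemma turns polynomials into densities.
Let $\gamma$ be the density of $N(0,\Lambda^2s^2)$.
For a polynomial $T(z)$ of degree at most $\Lambda$, put
\[
f_T:=T\Big(-s\frac{d}{dx}\Big)\gamma .
\]
Its integral is the constant term of $T$.

\begin{lem}\label{density}
(i) We have $\|f_T\|_1+\|f_T'\|_1\lesssim\max_j|T_j|$.
If $T$ has constant term $1$ and coefficients $O(1)$, then $f_T>0$ on $[-b,b]$, and the $L^1$ norm of $f_T$ outside this interval is negligible.

(ii) Let $U$ and $V$ be sub-Gaussian.
Let $T$ and $T^v$ have degree at most $\Lambda$ and coefficients $O(1)$ and $O(1+|v|)$, respectively.
If $\E[e^{\theta V}T^V]\equiv\E[e^{\theta U}]\,T$, then
\[
\big\|\E f_{T^V}(\cdot-V)-\E f_T(\cdot-U)\big\|_1
\]
is negligible.
\end{lem}

\begin{IEEEproof}
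With the Hermite polynomials $\mathrm{He}_j$,
\[
\Big(-s\frac d{dx}\Big)^j\gamma(x)=\Lambda^{-j}\,\mathrm{He}_j\Big(\frac{x}{\Lambda s}\Big)\gamma(x).
\]
This function has $L^1$ norm at most $\Lambda^{-j}\sqrt{j!}$, which gives the first claim.
For a standard normal variable $N$ we have $\mathrm{He}_j(y)=\E(y+\sqrt{-1}\,N)^j$.
Thus $|\mathrm{He}_j(y)|\le(2\sqrt\Lambda)^j$ for $|y|\le\sqrt\Lambda$ and $j\le\Lambda$.
It follows that $f_T/\gamma=1+O(\Lambda^{-1/2})$ on $[-b,b]$.
By orthogonality, $f_T/\gamma$ is bounded in $L^2(\gamma)$.
The Cauchy--Schwarz inequality then bounds the mass outside $[-b,b]$ by $O(e^{-\Lambda/4})$.

For (ii), expand both translations in Taylor series.
The term coming from degree $l$ of the polynomial and order $i$ of the translation has $L^1$ norm at most
\[
C\Big(\frac Cs\Big)^i\sqrt{\frac{(l+i)!}{i!}}\;\Lambda^{-l-i}\le C\Big(\frac Cs\Big)^i\Big(\frac2\Lambda\Big)^{(l+i)/2}.
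\]
Here we used $(l+i)!\le2^{l+i}\,l!\,i!$ and $l\le\Lambda$.
The series therefore converge absolutely in $L^1$.
The terms with $l+i\le\Lambda$ cancel by assumption, and the others sum to $O((2/\Lambda)^{\Lambda/2})$.
\end{IEEEproof}

We now construct the converter.

\emph{Parameters.}
Since $3\le m<\infty$, the distribution $Q$ is not uniform.
For a small constant $\eta>0$, we can choose $\tilde Q$ with
\[
H(\tilde Q)=H(Q)-\eta/\sqrt n,\qquad\|\tilde Q-Q\|_1=O(\eta/\sqrt n).
\]
Then $F(\tilde Q^n,Q^n)=1-O(\eta^2)$, and we fix $\eta$ so that this is at least $(1+\nu)/2$.
It suffices to generate $\tilde Q^n$ with $\ell^1$ error $o(1)$.

Put $r=uH(P)-H(\tilde Q)$, which is of order $\epsilon$.
Let $V=V(Y)=-\log\tilde Q(Y)$ with $Y\sim\tilde Q$, and let
\[
\Psi_p:=\phi_P^u\,(1-q+qe^{-\theta}),\qquad q:=r-p\in[0,2r].
\]
The second factor describes discarding one bit with probability $q$.
The linear coefficient of $\Psi_p/\Phi$ in $\theta$ is $p$.
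On a fixed disc, $\Psi_p/\Phi$ is analytic and differs by $O(r)$ from $\phi_P^{H(Q)/H(P)}/\phi_Q$.
Thus (\ref{contact}) and Cauchy's estimate give (\ref{hyp}).

Let $T_{t,w}$ be $\phi_P^{\tau_t}w$, truncated after degree $\Lambda$.
By (\ref{kt}) and (\ref{balance}),
\begin{equation}\label{step}
\E\big[e^{\theta V}T_{t,w^V}\big]\equiv\phi_P^{k_t}(1-q+qe^{-\theta})\,T_{t-1,w}.
\end{equation}
Lemma \ref{density}(ii) applies to this identity.
Here $U$ is the information of $k_t$ inputs, reduced by $1$ with probability $q$.

\emph{States.}
Let $\delta=n^{-3}$.
A state at time $t$ is a triple $(w,h,i)$.
The polynomial $w$ is admissible and has coefficients in $\delta\Z$.
The height $h$ lies in $\delta\Z\cap[\Lambda,\,2b+\Lambda-\delta]$, and the integer $i$ satisfies
\[
1\le i\le2^h\int_h^{h+\delta}f_{T_{t,w}}(x-b-\Lambda)\,dx .
\]
The number of states is $2^{O(b)}$, and $b=O(\epsilon^{-1/\alpha}\ln^5n)$, as required.

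Let $\pi_{t,w}$ be the measure which gives mass $2^{-h}$ to each state $(w,h,i)$ with the given $w$.
By Lemma \ref{density}(i), the distribution of its height is the discretization of the translated density, up to a negligible error.
Indeed, rounding the range of $i$ loses at most $2^{-\Lambda}$ at each of polynomially many heights.

\emph{Transitions.}
Fix $t$ and $w$.
For $y\in\mathcal Y$, let $w[y]$ be $w^{V(y)}$ with its coefficients rounded to $\delta\Z$.
Call $y$ \emph{bad} if $w[y]$ is not admissible.
Let $\hat I(x)$ and $\hat V(y)$ be $-\log P^{k_t}(x)$ and $V(y)$, rounded to $\delta\Z$.

A \emph{source} is a state $(w,h,i)$ at time $t-1$ together with an input word $x$.
Its level is $h+\hat I(x)$.
At each level, join a fraction $q$ of the sources two by two, rounding down.
Regard each couple as a single source whose level is lower by $1$.

A \emph{target} is a symbol $y$ which is not bad, together with a state $(w[y],h',i')$ at time $t$.
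Its level is $h'+\hat V(y)$, and we give it mass $\tilde Q(y)2^{-h'}$.

Under $\pi_{t-1,w}\times P^{k_t}$, a source of level $l$ has mass $2^{-l}(1+O(\delta))$.
The same is true of a target of level $l$.
At each level, match sources and targets one to one as far as possible, and send the remaining sources to an arbitrary state and symbol.
This defines $W_t$.

\emph{Error.}
Let $\beta(w)$ be the $\tilde Q$-probability of the bad symbols.
The masses of the sources and of the targets, as functions of the level, are discretizations of the two densities in Lemma \ref{density}(ii).
The roundings change them by $O(\delta)$ in $\ell^1$, by Lemma \ref{density}(i).
Omitting the bad symbols changes them by $O(\beta(w))$.
Hence the image of $\pi_{t-1,w}\times P^{k_t}$ under $W_t$ is within $O(\delta+\beta(w))$ of the measure on the targets.

Define $w(y^t)$ by iterating $w\mapsto w[y]$ from $w=1$.
Let $\Pi_t$ be the measure
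\[
\Pi_t(y^t,\cdot)=\tilde Q^t(y^t)\,\pi_{t,w(y^t)}(\cdot),
\]
restricted to the histories without a bad symbol.
The start-up map produces $\Pi_0$ with negligible error.
A deterministic step does not increase $\ell^1$ distances, so the one-step errors add up.
By Lemma \ref{control}(ii), their sum is $O(n\delta)$ plus a negligible term.
The output marginal of $\Pi_n$ is within a negligible distance of $\tilde Q^n$.
This proves the direct part of Theorem \ref{main}.

\subsection{Converse Part}

The next lemma shows that the chain of fluctuations used above cannot be improved.
In this subsection $s\ge1$ is a free parameter, $z=s\theta$, and identities between formal series are taken up to degree $m$.
For random variables $Z_1,\dots,Z_n$ we write $\langle Z_t\rangle=\frac1n\sum_t\E Z_t$.

\begin{lem}\label{chain}
Let $m\ge2$, $\kappa\ne0$ and $n^{-1/2}\le\epsilon\le1/s$.
Let $V_t$ and $N_t=\sum_{j=0}^mN_{t,j}z^j$ be adapted to a filtration $(\G_t)$, with $\E V_t^{2m}\le C$ and $|N_{t,j}|\le C$.
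Suppose that
\begin{equation}\label{drift}
\E\big[e^{\theta V_t}(N_t-N_{t-1})\,\big|\,\G_{t-1}\big]=\kappa\theta^mN_{t-1,0}+R_t,
\end{equation}
where
\[
\langle N_{t-1,0}\rangle\ge c,\qquad\langle|R_{t,0}|\rangle\lesssim\epsilon^2,\qquad\langle|R_{t,j}|\rangle\lesssim\epsilon/s
\]
for $1\le j\le m$.
Then $s\gtrsim\epsilon^{-1/\alpha}$.
\end{lem}

\begin{IEEEproof}
Put
\begin{align*}
d_{t,j}&=\E[N_{t,j}-N_{t-1,j}|\G_{t-1}],\\
v_j&=\langle(N_{t,j}-N_{t-1,j})^2\rangle .
\end{align*}
Compare the coefficients of $z^j$ in (\ref{drift}).
Apart from $d_{t,j}$, each term on the left contains an increment of a lower coefficient and at least one factor $V_t/s$.
By the Cauchy--Schwarz inequality, for $1\le j\le m$,
\begin{equation}\label{dj}
\big\langle|d_{t,j}-1_{j=m}\kappa s^{-m}N_{t-1,0}|\big\rangle\lesssim\frac1s\Big(\epsilon+\sum_{i<j}\sqrt{v_i}\Big).
\end{equation}
Also $d_{t,0}=R_{t,0}$.

Summing the increments of the bounded process $N_{t,j}^2$ gives
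\[
v_j\lesssim1/n+\langle|d_{t,j}|\rangle .
\]
Note that $1/n\le\epsilon^2\le\epsilon/s$.
Hence $v_0\lesssim\epsilon^2$, and (\ref{dj}) gives by induction
\[
s^2v_j\lesssim(\epsilon s)^{2^{1-j}}\qquad(0\le j<m).
\]
Finally, $|\langle d_{t,m}\rangle|\lesssim1/n$, because $N_{t,m}$ is bounded.
The case $j=m$ of (\ref{dj}) therefore yields
\[
s^{-m}\lesssim s^{-2}(\epsilon s)^{2^{1-m}} .
\]
Raising this to the power $2^{m-1}$ gives $\epsilon s^{\alpha}\gtrsim1$.
\end{IEEEproof}

Suppose that a converter has fidelity at least $\nu$ and memory at most $s=c_0\epsilon^{-1/\alpha}$, where $c_0\le1$.
For large $n$ we verify the assumptions of Lemma \ref{chain} with constants independent of $c_0$.
This is a contradiction when $c_0$ is small.

\emph{Stopping.}
Let $\G_t=\sigma(Y^t)$.
Let $\mu_t$ be the conditional distribution of $Y_t$ given $\G_{t-1}$, and put $h_t=1-F(\mu_t,Q)$.
Then $\|\mu_t-Q\|_1\lesssim\sqrt{h_t}$.
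We can write
\[
\sqrt{\mu(y^n)Q^n(y^n)}=\prod_t\frac{\sqrt{\mu_t(y_t)Q(y_t)}}{1-h_t}\cdot\prod_t(1-h_t),
\]
and the first product is a probability distribution.
So the words with $\sum_th_t>\ln(2/\nu)$ contribute at most $\nu/2$ to the fidelity.
By the Cauchy--Schwarz inequality, the remaining words have $\mu$-probability at least $\nu^2/4$.

Let $J_t$ be the indicator of $\sum_{i\le t+1}h_i\le\ln(2/\nu)$, where $h_{n+1}=0$.
It is $\G_t$-measurable and nonincreasing, and
\begin{equation}\label{stop}
\langle J_{t-1}\rangle\ge\nu^2/4,\qquad\langle J_{t-1}\sqrt{h_t}\rangle\lesssim n^{-1/2}.
\end{equation}

\emph{Stored information.}
Let $M_t$ be the state after step $t$, and put
\[
\Delta_t:=-\log\Pr(M_t|Y^t)\ge0 .
\]
Since there are at most $2^s$ states,
\begin{equation}\label{tail}
\Pr(\Delta_t>s+x\,|\,\G_t)\le2^{-x}.
\end{equation}
Let $I_t$ be the information of the inputs read in step $t$.
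Put $V_t=-\log Q(Y_t)$ and $\ell_t=\log(\mu_t(Y_t)/Q(Y_t))$.
The pair $(M_t,Y_t)$ is a function of $M_{t-1}$ and of these inputs, which are independent of the past.
Its conditional probability given $\G_{t-1}$ is thus at least $2^{-\Delta_{t-1}-I_t}$.
In other words,
\begin{equation}\label{waste}
\Delta_t+V_t=\Delta_{t-1}+I_t+\ell_t-\omega_t,\qquad\omega_t\ge0 .
\end{equation}
Because $Q$ has full support,
\[
\E\big[|\ell_t|\,\big|\,\G_{t-1}\big]+\big|\E[V_t|\G_{t-1}]-H(Q)\big|\lesssim\sqrt{h_t}.
\]
Multiply (\ref{waste}) by $J_{t-1}$, sum over $t$, and take expectations.
The terms $\Delta_t$ and $\tau_t$ telescope, and $\E\Delta_0\le s$.
By (\ref{stop}),
\begin{equation}\label{wastebound}
\langle J_{t-1}\omega_t\rangle\lesssim s/n+\rho+n^{-1/2}\lesssim\epsilon .
\end{equation}

\emph{Moments.}
Define the formal series
\[
\tilde N_t:=\phi_P^{-\tau_t}\,\E[e^{\theta\Delta_t}|\G_t].
\]
Its constant term is $1$, and its coefficients in $z$ are bounded by (\ref{tail}).
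Both $\Delta_t+V_t$ and $\Delta_{t-1}+I_t$ lie in $[0,3s]$, outside an event of conditional probability $O(2^{-s})$.
On this interval the functions $(x/s)^j$, $j\le m$, have Lipschitz constant $O(1/s)$.
Hence (\ref{waste}) and (\ref{kt}) give
\[
\E[e^{\theta V_t}\tilde N_t|\G_{t-1}]=\phi_P^u\,\tilde N_{t-1}+\tilde R_t .
\]
Here $\tilde R_t$ has no constant term, and its other coefficients are
\[
O\Big(\frac{\E[\omega_t|\G_{t-1}]+\sqrt{h_t}}s+2^{-s/2}\Big).
\]
For large $n$, we have $2^{-s/2}\le\epsilon/s$.

Next, $\E[e^{\theta V_t}|\G_{t-1}]-\phi_Q$ has coefficients $O(\sqrt{h_t}/s)$.
By (\ref{contact}), $\phi_P^u-\phi_Q-\kappa\theta^m$ has coefficients $O(\rho/s)$.
Neither series has a constant term.

Now put $N_t=J_t\tilde N_t$, so that
\[
N_t-N_{t-1}=J_{t-1}(\tilde N_t-\tilde N_{t-1})-(J_{t-1}-J_t)\tilde N_t .
\]
The last term is nonzero for at most one $t$, and contributes $O(1/n)$ to each average.
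Together with (\ref{stop}) and (\ref{wastebound}), this proves (\ref{drift}) with the required bounds.
Lemma \ref{chain} completes the proof of Theorem \ref{main}.

\section{Higher Order Asymptotics for Causal Coupling}

Let $\mathcal U\ne\mathcal V$ be sub-Gaussian distributions on the real line with the same mean.
In this section, $m\ge2$ is the first order at which their moments differ, and $\alpha$ is again given by (\ref{alpha}).

A coupling of $U^n\sim\mathcal U^n$ and $V^n\sim\mathcal V^n$ is \emph{causal} (cf.\ \cite{Las}) if each $U_t$ is independent of $(U^{t-1},V^{t-1})$.
This means that $V_t$ is produced from $U_1,\dots,U_t$ and independent randomness.
Let $D_n(\nu)$ be the infimum of those $D$ for which some causal coupling satisfies
\[
\Pr\Big(\max_{t\le n}\Big|\sum_{i\le t}(U_i-V_i)\Big|\le D\Big)\ge\nu .
\]

\begin{thm}\label{causal}
For $0<\nu<1$ and all large $n$,
\[
c\,n^{1/(2\alpha)}\le D_n(\nu)\le C\,n^{1/(2\alpha)}\ln^5n .
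\]
\end{thm}

Thus the optimal causal Gaussian approximation of a walk with skewed steps has error $n^{1/10+o(1)}$.
For the simple random walk $m=4$, and the error is $n^{1/34+o(1)}$.

\begin{IEEEproof}
\emph{Direct part.}
For $m=2$ the independent coupling suffices.
Let $m\ge3$, so that both distributions have the same positive variance.
Choose a bounded function $\chi$ with $\E\chi(U)=0$ and $\E[U\chi(U)]=1$.
For a small constant $\eta$, put $r=\eta^2/\sqrt n$, and define $s$ and $b$ by (\ref{scale}).
Let $\mathcal U_p=(1+p\chi)\,\mathcal U$, and let $\Psi_p$ be its moment generating function.
Then (\ref{hyp}) holds.
For admissible $w$, let $\bar f_w$ be $f_w$ restricted to $[-b,b]$ and normalized.
For inadmissible $w$, put $\bar f_w=0$.

We define a procedure which may stop.
Draw $\Delta_0$ with density $\bar f_1$, and put $w(0)=1$.
In step $t$, write $w=w(t-1)$ and $p_t=-rw_1$, and put
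\[
g_1=\bar f_w*\mathcal U_{p_t},\qquad g_2(x)=\int\bar f_{w^v}(x-v)\,\mathcal V(dv).
\]
With $x=\Delta_{t-1}+U_t$, choose $V_t$ from the sub-probability measure
\[
\frac{\bar f_{w^v}(x-v)\,\mathcal V(dv)}{\max\{g_1(x),g_2(x)\}},
\]
and stop with the remaining probability.
Then set $\Delta_t=x-V_t$ and $w(t)=w^{V_t}$.
As long as the procedure runs, $|\sum_{i\le t}(U_i-V_i)|=|\Delta_t-\Delta_0|\le2b$.

Suppose first that $U_t$ has conditional distribution $\mathcal U_{p_t}$.
By induction, the law of $(V^t,\Delta_t)$ on the event of not stopping is dominated by
\[
\mathcal V^t(dv^t)\,\bar f_{w(t)}(x)\,dx .
\]
The probability of stopping in step $t$ is therefore at most the mean of $\|g_1-g_2\|_1$ over the admissible histories under $\mathcal V^{t-1}$.
This is negligible by Lemmas \ref{control} and \ref{density}.
Indeed, the inadmissible values $w^v$ contribute at most a constant times the square root of their probability.

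The actual inputs have distribution $\mathcal U$.
Their likelihood ratio with respect to the inputs just considered is
\[
L_t=\prod_{i\le t}(1+p_i\chi(U_i))^{-1}.
\]
We add two rules.
We stop at time $0$ with probability $\eta/(1+\eta)$, and we stop before choosing $V_t$ if $L_t>1+\eta$.
The law of the running procedure is then dominated by the law analyzed above.
In particular, the law $a_t$ of $V^t$ on the event of not stopping satisfies $a_t\le\mathcal V^t$.

The process $\ln L_t$ is a martingale of variance $O(\eta^4)$ plus a drift of size $O(\eta^4)$.
By Doob's inequality, the second rule is used with probability $O(\eta^2)$.
The total probability of stopping is $O(\eta)+o(1)$, which is less than $1-\nu$ for small $\eta$.

It remains to continue after a stop.
We then draw $V_t$, with fresh randomness, from the conditional distribution of the measure $\mathcal V^t-a_t$ given $V^{t-1}$.
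By induction, the stopped paths have $V^t$-law exactly $\mathcal V^t-a_t$.
Hence $V^n\sim\mathcal V^n$, and the coupling is causal.
Since $b=O(n^{1/(2\alpha)}\ln^5n)$, the upper bound follows.

\emph{Converse part.}
Suppose that a causal coupling attains $D=s=c_0n^{1/(2\alpha)}$, where $c_0\le1$.
Put $\Delta_t=\sum_{i\le t}(U_i-V_i)$, and let $J_t$ be the indicator of $\max_{i\le t}|\Delta_i|\le s$.
With $\G_t=\sigma(V^t)$ and $z=s\theta$, define, up to degree $m$,
\[
N_t:=\E[J_te^{\theta\Delta_t}|\G_t].
\]
Its coefficients are at most $1$ in absolute value, and $\langle N_{t-1,0}\rangle\ge\nu$.
By causality,
\[
\E[e^{\theta V_t}N_t|\G_{t-1}]=\E[e^{\theta U}]\,N_{t-1}+R_t,
\]
where
\[
R_t=-\E\big[(J_{t-1}-J_t)\,e^{\theta(\Delta_{t-1}+U_t)}\,\big|\,\G_{t-1}\big].
\]
Splitting according to whether $|U_t|\le s$, we get
\[
\E|R_{t,j}|\lesssim\E[J_{t-1}-J_t]+e^{-cs},
\]
so that $\langle|R_{t,j}|\rangle\lesssim1/n$ for large $n$.
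Moreover, $V_t$ is independent of $\G_{t-1}$, and $\E e^{\theta U}-\E e^{\theta V}=\kappa\theta^m+O(\theta^{m+1})$ with $\kappa\ne0$.
Thus (\ref{drift}) holds with $\epsilon=n^{-1/2}$.
Lemma \ref{chain} gives a contradiction for small $c_0$.
\end{IEEEproof}

\section{Conclusion}

We have determined the exponent of the memory needed for random number generation on a fixed clock, together with its trade-off against the rate loss.
The second order theory of block codes depends only on the entropy and the information variance.
For real-time conversion, the first unmatched cumulant fixes the exponent, however high its order is.

Both halves of the proof rest on the same recursion for the conditional moments of the stored information.
The direct part realizes it as a feedback rule in Lemma \ref{control}, and the converse part shows in Lemma \ref{chain} that every converter obeys it.
The same two lemmas give the optimal exponent for causal strong approximation.

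Our upper and lower bounds differ by the factor $\ln^5n$, and we have not determined the leading constants.
We have counted memory only, and make no claim about the time needed to evaluate the transitions.
The direct part with resonance keeps a record which is correlated with the past outputs.
It therefore does not carry over as it stands to the conversion of pure entangled states, which we leave open.

\end{document}
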